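\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem 5.4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Spanning Surfaces and Crosscap Numbers of Mutant Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how mutation can change the crosscap number of a knot. Integers $m<n$ are the crosscap numbers of a pair of mutant knots if and only if $m=2g$ and $n=2g+1$ for some $g\geq 2$. Each such pair of integers is realized by infinitely many pairs of hyperbolic knots. These appear to be the first mutants known to have different crosscap numbers. They show that the mutation invariance which Adams and Kindred proved for alternating knots fails in general.

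We also show that the combinations of Euler characteristic and aggregate slope realized by spanning surfaces are preserved by mutation for every link. For knots, at most one combination can gain or lose a nonorientable representative.
\end{abstract}
\maketitle

\section{Introduction}

A Conway sphere for a link $L$ in $S^3$ is a sphere that meets $L$ transversely in four points. To mutate $L$, one removes a ball bounded by such a sphere and puts it back after a half-turn that exchanges the four points in pairs. Links related by a finite sequence of these moves are called mutants. Mutants are hard to tell apart, but genus can do it: Gabai \cite{G} showed that the Kinoshita--Terasaka knot has genus two, while its mutant, the Conway knot, has genus three.

The nonorientable counterpart of genus is Clark's \textbf{crosscap number} $c(K)$, the least first Betti number of a nonorientable surface bounded by the knot $K$ \cite{C}. It has been computed for torus knots \cite{T}, two-bridge knots \cite{HT} and pretzel knots \cite{IM}, and there is a general algorithm \cite{JRST}. Adams and Kindred \cite{AK} classified the spanning surfaces of alternating links up to genus, orientability and aggregate slope. One consequence of their classification is the following.

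\begin{theorem}[\cite{AK}]\label{AK}
Mutation does not change the crosscap number of an alternating knot.
\end{theorem}

The question behind this theorem comes from Mizuma and Tsutsumi \cite{MT}, who remarked that no mutants with different crosscap numbers were known. One difficulty is that the usual lower bounds for crosscap number come from the double branched cover and the signature \cite{MY}, or from the Jones polynomial \cite{KL}, and none of these can distinguish mutants.

In this paper we find all the pairs of crosscap numbers that mutants can have. The result, proved in Section \ref{S:main}, is this.

\begin{maintheorem}
Let $m<n$ be integers. There are mutant knots with crosscap numbers $m$ and $n$ if and only if $m=2g$ and $n=2g+1$ for some $g\geq2$. For each such $g$ there are infinitely many pairs in which both knots are hyperbolic.
\end{maintheorem}

The examples are built by attaching highly twisted bands to two linked annuli. The twisting forces every minimal spanning surface to run along the bands. Once the bands are cut, linking numbers determine what remains.

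Along the way we prove that mutant links have spanning surfaces with the same combinations of Euler characteristic and aggregate slope. So of the three quantities in the Adams--Kindred classification, only orientability is sensitive to mutation. Section \ref{S:imp} collects some consequences.

The observation that a spanning surface can be carried across a mutation, so that the crosscap number moves by at most one, is to our knowledge due to Mizuma and Tsutsumi \cite{MT}. We give the argument because we need to follow slopes and orientations through it. The use of angled polyhedra to study nonorientable surfaces in augmented link complements follows Kalfagianni and Lee \cite{KL}. What is new here is the examples, the exclusion of the pair $(2,3)$, and the statements about slope. The scope is narrower than that of \cite{AK}: we compare the classifications of two mutants, but give no general method for computing either one.

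\section{Background}

A \textbf{spanning surface} for $L$ is a compact surface $S\subset S^3$ with boundary $L$ and no closed components. Push each component of $L$ slightly into $S$ and take its linking number with its own push-off. The sum of these numbers is the \textbf{aggregate slope} $l(S)$, or simply the \textbf{slope} if $L$ is a knot. Adding a handle to $S$ lowers $\chi(S)$ by two and preserves $l(S)$. Adding a crosscap, that is, a small half-twisted band along the boundary, lowers $\chi(S)$ by one and changes $l(S)$ by $\pm2$, with either sign available.

A spanning surface for a knot $K$ is connected, and we write $b(S)=1-\chi(S)$ for its first Betti number. Let $\beta(K)$ be the least value of $b(S)$ over all spanning surfaces, orientable or not. A surface that attains it is \textbf{minimal}.

\begin{prop}\label{P:beta}
We have $\beta(K)\leq c(K)\leq\beta(K)+1$. The value $\beta(K)+1$ occurs if and only if every minimal spanning surface is orientable, and then $\beta(K)=2g(K)$.
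\end{prop}

\begin{proof}
If some minimal surface is nonorientable, then $c(K)=\beta(K)$. If not, then $c(K)>\beta(K)=2g(K)$, and we may add a crosscap to a minimal surface.
\end{proof}

Suppose that $\Delta$ is an embedded disk with $\Delta\cap S=\partial\Delta\subset\operatorname{int}S$. To \textbf{trim} $S$ along $\Delta$ is to surger $S$ along $\Delta$ and then discard the closed component, if one has appeared.

\begin{prop}\label{P:trim}
Trimming preserves aggregate slope and raises Euler characteristic by a nonnegative even integer. If that integer is zero, then $\partial\Delta$ bounds a disk in $S$, and the trimmed surface is homeomorphic to $S$.
\end{prop}

\begin{proof}
Nothing changes near $L$, and surgery raises $\chi$ by two. A closed connected surface in $S^3$ is orientable, so its Euler characteristic is even and at most two, with equality only for a sphere.
\end{proof}

Throughout, \textbf{incompressible} and \textbf{boundary-incompressible} refer to embedded disks, so an incompressible nonorientable surface need not be $\pi_1$-injective. By Proposition \ref{P:trim}, minimal surfaces are incompressible.

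We will need the classification of nonhyperbolic arborescent links, due to Bonahon and Siebenmann and proved in \cite[Theorem 1.5]{FG}. A link is \textbf{arborescent} if it can be assembled from rational tangles by sums, rotations and a final closure.

\begin{theorem}\label{BS}
A prime, non-split arborescent link is hyperbolic unless one of the following holds:

(I) it bounds a single unknotted band;

(II) two of its components are parallel, and each bounds a twice-punctured disk;

(III) it or its mirror image is a pretzel link $P(p,q,r,-1)$ with $p,q,r\geq2$ and $\frac1p+\frac1q+\frac1r\geq1$.
\end{theorem}

Here two components are parallel if they cobound an annulus whose interior misses the link. Links of types (I) and (III) have at most three components.

\section{Two-Annulus Knots}\label{S:knots}

\subsection{Construction}
Fix $g\geq2$ and put $h=2g-1$. We build a surface in three steps.

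\medskip

(1) Let $A$ be an annulus in the plane $y=0$ that meets the solid cylinder $Z=\{x^2+y^2\leq9,\ |z|\leq6\}$ in the strip $|x|\leq1$. Let $R$ be the annulus $\{x^2+y^2=4,\ |z|\leq3\}$. These annuli are disjoint, and their cores form a Hopf link. Write $A_1$ and $A_2$ for the boundary curves of $A$ through $x=-1$ and $x=1$, and $R_1$ and $R_2$ for those of $R$ at $z=3$ and $z=-3$. Orient $A$ and $R$, and let $L_0$ be their oriented boundary.

(2) Join $R_1$ to $A_1$ by a thin band $e_1$ whose core is the segment from $(-2,0,3)$ to $(-1,0,3)$. Join $R_2$ to $A_1$ in the same way by a band $e_2$ at height $z=-3$.

(3) Outside $Z$, plumb a small unknotted band $e_3$ across $A$, from $A_1$ to $A_2$. Plumb a smaller band $e_4$ across $e_3$, and continue up to $e_h$.

\medskip

Twist each band so that the orientation of $A\cup R$ extends over it. For $\mathbf n=(n_1,\dots,n_h)\in\mathbb Z^h$, add $n_i$ further full twists to $e_i$. Call the resulting oriented surface $\Sigma(\mathbf n)$. The annulus $A$ and the bands $e_3,\dots,e_h$ form a linear plumbing of $2g-2$ annuli, which has connected boundary. So $K(\mathbf n)=\partial\Sigma(\mathbf n)$ is a knot, and we call it a \textbf{two-annulus knot}.

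Let $B=\{x^2+y^2\leq9,\ 1\leq z\leq5\}$. This ball contains $R_1$ and $e_1$, and its boundary is a Conway sphere for $K(\mathbf n)$. Let $K'(\mathbf n)$ be the mutant obtained by giving $B$ a half-turn $\tau$ about the $z$-axis.

Finally, choose disjoint small disks $D_1,\dots,D_h$, with $D_i$ meeting $\Sigma(\mathbf n)$ in a single arc across $e_i$, away from the plumbing squares. The curves $C_i=\partial D_i$ are the \textbf{crossing circles}. Put
$$\Lambda(\mathbf n)=K(\mathbf n)\cup C_1\cup\dots\cup C_h.$$
Twisting along the $D_i$ identifies the exteriors of all these links with a single manifold $X$. With suitable sign conventions, the exterior of $K(\mathbf n)$ is obtained from $X$ by filling each $C_i$ along the slope $1/n_i$.

\subsection{Properties}

\begin{prop}\label{P:upper}
The knot $K(\mathbf n)$ has an orientable spanning surface with $b=2g$, and $K'(\mathbf n)$ has a nonorientable spanning surface with $b=2g$.
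\end{prop}

\begin{proof}
We have $\chi(\Sigma(\mathbf n))=-h=1-2g$. The half-turn $\tau$ preserves $(A\cup R)\cap B$, so replacing $e_1$ by $\tau(e_1)$ gives a surface $\Sigma'$ that spans $K'(\mathbf n)$ and has the same Euler characteristic.

Because of $e_2$, the surface $\Sigma'\setminus\tau(e_1)$ is connected. Hence an orientation of $\Sigma'$ would restrict, up to an overall sign, to the given orientations of $A$ and $R$. But $\tau$ reverses the normal direction of $A$ and preserves that of $R$. Since the given orientations extend over $e_1$, they do not extend over $\tau(e_1)$.
\end{proof}

\begin{prop}\label{P:base}
Every spanning surface for $L_0$ has $\chi\leq0$. If $\chi=0$, the surface has an orientation that induces the given orientation of $L_0$.
\end{prop}

\begin{proof}
We have $\lk(A_i,R_j)=\pm1$ and $\lk(R_1,R_2)=0$. Let $E$ be a component of the surface. Any component of $L_0$ not in $\partial E$ misses $E$, and so has even linking number with $\partial E$. This prevents $\partial E$ from being a single curve. Therefore $\chi(E)\leq0$, with equality only if $E$ is an annulus.

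So if $\chi=0$, the surface consists of two annuli. Neither joins an $A_i$ to an $R_j$, since the other component of $\partial R$ would link its boundary an odd number of times. Thus one annulus has boundary $R_1\cup R_2$. Orient it so that its boundary is $R_1\pm R_2$. This boundary has linking number zero with $A_1$, and $\lk(R_1,A_1)=-\lk(R_2,A_1)\neq0$, so the sign is $+$. The same argument applies to the annulus bounded by $A_1\cup A_2$.
\end{proof}

\begin{prop}\label{P:cut}
Suppose that $S$ spans $K(\mathbf n)$ and misses every crossing circle. Then $b(S)\geq2g$, and $S$ is orientable if equality holds.
\end{prop}

\begin{proof}
Make $S$ transverse to the $D_i$. Then $S\cap D_i$ consists of circles and one arc joining the two points of $K(\mathbf n)\cap D_i$. Such an arc is unique up to isotopy in $D_i$. Let $t$ be the total number of circles.

Delete the part of $S$ in each $D_i\times(-1,1)$, and cap the circles left on $D_i\times\{\pm1\}$ with disjoint disks inside this product. The boundary of the new surface is obtained by cutting every band $e_i$, so it is isotopic to $L_0$, with the orientation inherited from $K(\mathbf n)$. The new surface consists of a spanning surface $S_0$ for $L_0$ and some closed components $G_1,\dots,G_s$.

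Let $S_1$ be the abstract surface obtained by restoring to $S_0$ the $h$ bands that came from the arcs. It has one boundary curve and no closed components, so it is connected. We recover $S$ by attaching $t$ tubes to $S_1\sqcup G_1\sqcup\dots\sqcup G_s$. As $S$ is connected, $t\geq s$. By Proposition \ref{P:base},
$$\chi(S)=\chi(S_0)-h+\sum_j\chi(G_j)-2t\leq-h+2s-2t\leq-h.$$
Hence $b(S)\geq2g$.

If equality holds, each $G_j$ is a sphere and $t=s$, so the tubes join the pieces in the pattern of a tree. Thus $S$ is homeomorphic to $S_1$. Also $\chi(S_0)=0$, so $S_0$ has an orientation inducing that of $L_0$. It extends over the $h$ bands, because $K(\mathbf n)$ passes through each $D_i$ once in each direction.
\end{proof}

\begin{prop}\label{P:hyp}
The manifold $X$ is hyperbolic, and the determinant of $K(n,\dots,n)$ tends to infinity with $n$.
\end{prop}

\begin{proof}
We begin with the determinant. A basis for $H_1(\Sigma(\mathbf n))$ consists of the cores $a$ and $r$ of $A$ and $R$, a curve running once over each of $e_1$ and $e_2$ and over no other band, and the cores of the $h-2$ plumbed annuli. In the symmetrized Seifert matrix, only the diagonal entries of the last $h-1$ curves depend on $\mathbf n$. Up to additive constants and a common sign, they are $2(n_1+n_2),2n_3,\dots,2n_h$. The block for $a$ and $r$ has diagonal entries $0$ and off-diagonal entries $\pm2$. So the determinant of the matrix is
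\begin{equation}\label{E:det}
\pm2^{h+1}(n_1+n_2)n_3\cdots n_h+(\text{terms of lower degree}),
\end{equation}
which proves the second claim.

Now fix $\mathbf n$ with $K(\mathbf n)$ knotted, and write $\Lambda=\Lambda(\mathbf n)$. By the \textbf{ring tangle} we mean two parallel arcs together with a circle around them. It is the sum $[1/2]+[-1/2]$ of two clasps, and its double branched cover is the twisted $I$-bundle over the Klein bottle. Call a tangle \textbf{good} if its double branched cover is irreducible and has incompressible boundary. The ring tangle is good. The sum of a good tangle with either a good tangle or $[\pm1/2]$ is good, since the two covers are glued along an annulus that is incompressible and boundary-incompressible on both sides.

The tangle $L_0\cap B$ is a ring tangle, which the plane $x=0$ divides into its two clasps. The core of $e_1$ is the standard core arc of the left clasp. Adding $e_1$ and $C_1$ replaces that clasp with a ring tangle, so $\Lambda\cap B$ is good. The same is true of the corresponding tangle around $R_2$. The tangle containing $e_h$ and $C_h$ is a ring tangle. For $3\leq j<h$, the tangle containing $e_j,\dots,e_h$ and their crossing circles is, up to twisting its ends, the sum of a ring tangle with the one containing $e_{j+1},\dots,e_h$. So these are all good.

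Thus $\Lambda$ consists of three good tangles strung along $A$. It is arborescent, and its double branched cover is irreducible, being a union of irreducible manifolds along an incompressible torus. Therefore $\Lambda$ is prime and non-split. It has $2g\geq4$ components, so by Theorem \ref{BS} we need only show that no two are parallel. The knot $K(\mathbf n)$ is not parallel to an unknot, so suppose that $C_i$ is parallel to $C_j$. Since $\lk(C_i,C_j)=0$, the annulus between them induces the zero framing on each.

Suppose that $\{i,j\}\neq\{1,2\}$. Twisting along the annulus shows that replacing $(n_i,n_j)$ by $(n_i+k,n_j-k)$ never changes the knot type. But by \eqref{E:det}, for a generic choice of the other parameters the determinant grows quadratically in $k$.

Suppose that $\{i,j\}=\{1,2\}$. The tangles on both sides of $\partial B$ are good, so $\partial B\setminus\Lambda$ is incompressible. We may therefore assume that the annulus meets $\partial B$ only in core curves. Part of it is then an annulus in $B$ from $C_1$ to $\partial B$. Twisting along this part shows that the homeomorphism type of the pair $(B,K(\mathbf n)\cap B)$ is independent of $n_1$. However, this tangle is the sum of a clasp and a rational tangle $[p/q]$ obtained from the other clasp by the band move along $e_1$. These rational tangles are distinct for distinct $n_1$ and satisfy $|2p\pm q|=1$, so $|q|\to\infty$ with $n_1$. The double branched cover is Seifert fibered over the disk with exceptional fibers of orders $2$ and $|q|$, so it does depend on $n_1$. This contradiction completes the proof.
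\end{proof}

\section{Conway Spheres}

\subsection{Background}

Let $F$ be a Conway sphere for a link $L$, bounding balls $B_1$ and $B_2$. Identify $F$ with the quotient of $\mathbb R^2$ by the group generated by the half-turns about the points of $\mathbb Z^2$, so that $L\cap F$ is the image of $\mathbb Z^2$. The three mutation involutions of $F$ are then induced by integer translations. Fix one of them, $\tau$, and let $L'$ be the link obtained by regluing $B_1$ to $B_2$ by $\tau$.

Note that $\tau$ carries any two of the four points either to the same pair or to the complementary pair. This has two consequences. First, if $L$ is oriented, we can orient $L'$ by keeping the orientations in $B_2$ and either keeping all or reversing all of those in $B_1$. Second, the two strings on one side of $F$ lie on the same component of $L'$ if and only if they lie on the same component of $L$.

We say that $F$ is \textbf{compressible} if a curve in $F$ with two of the four points on each side bounds a disk in $B_1\setminus L$ or in $B_2\setminus L$. This case is handled separately.

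\begin{prop}\label{P:split}
Suppose that $F$ is compressible and that $S$ spans $L$. After $S$ is suitably trimmed, there is a surface spanning $L'$ with the same Euler characteristic, aggregate slope and orientability as $S$.
\end{prop}

\begin{proof}
Say the disk lies in $B_1$. It cuts $B_1$ into two balls, and we let $B'$ and $B''$ be slightly smaller copies of them. Each of $\partial B'$ and $\partial B''$ meets $L$ twice. Replacing the contents of $B'$ and $B''$ with trivial arcs turns $B_1$ into a rational tangle. The involution $\tau$ extends over a rational tangle, and by sliding $B'$ and $B''$ along the strings we may take the extension to preserve $B'\cup B''$. So $L'$ is obtained from $L$ by removing and reinserting $B'$ and $B''$, possibly turned over or exchanged.

The surface $S$ meets each of the two spheres in one arc and some circles. Each circle bounds a disk in the sphere that misses the arc, so we can remove the circles by trimming, innermost first. Now $S$ is a boundary sum of three surfaces. An arc between two given points of a sphere is unique up to isotopy, so $L'$ is spanned by another boundary sum of the same three surfaces. The Euler characteristic, aggregate slope and orientability of a boundary sum depend only on the summands.
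\end{proof}

\subsection{Cleaning}

Now assume that $F$ is not compressible. A spanning surface $S$ transverse to $F$ meets it in two arcs and some circles. The complement of the arcs in $F$ is an annulus. We say that $S$ is \textbf{clean} if every circle is essential in that annulus. Trimming along innermost disks makes any spanning surface clean. The components of $S\cap B_1$ and $S\cap B_2$ are the \textbf{pieces} of $S$. No piece of a clean surface is a disk bounded by one of the circles, since $F$ is not compressible.

\begin{prop}\label{P:sym}
A clean surface $S$ can be isotoped, preserving $L$ and $F$, so that $\tau(S\cap F)=S\cap F$.
\end{prop}

\begin{proof}
Two disjoint arcs joining the four points in pairs are isotopic to the image of $\{(x,y):px+qy\in\mathbb Z\}$ for some coprime $p$ and $q$. If there are $k$ circles, all of $S\cap F$ is isotopic to the image of $\{(x,y):px+qy\in\frac1{k+1}\mathbb Z\}$. This set is invariant under integer translations. Extend the isotopy over a collar of $F$.
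\end{proof}

Once $S$ is in this position, its pieces fit together after the regluing. They form a surface $S^\tau$ with boundary $L'$ and $\chi(S^\tau)=\chi(S)$, which may have closed components.

\subsection{Properties of the Reglued Surface}

\begin{prop}\label{P:transfer}
Discarding the closed components of $S^\tau$ leaves a spanning surface $S'$ for $L'$ such that $l(S')=l(S)$ and $\chi(S')-\chi(S)$ is a nonnegative even integer.
\end{prop}

\begin{proof}
A closed component is a union of pieces bounded only by circles. None of these is a disk, so the component has $\chi\leq0$. It is orientable, so its Euler characteristic is even.

To compare slopes, choose a projection in which $F$ appears as a circle, with the two tangles on opposite sides, and in which $\tau$ is a rigid half-turn. The aggregate slope is half the signed number of crossings between a component of the link and its own push-off. In $B_2$ these crossings are unchanged. In $B_1$ they are rotated, and their strands are either all reversed or all left alone, so their signs are unchanged. On either side, two strands belong to the same component after the mutation exactly when they did before. Hence $l(S')=l(S)$.
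\end{proof}

\begin{prop}\label{P:nocircle}
If $S\cap F$ contains no circles, then $S^\tau$ is a spanning surface, and it is orientable if and only if $S$ is.
\end{prop}

\begin{proof}
Every piece meets the link, so $S^\tau$ has no closed components. Suppose that $S$ is oriented, and give $L$ the boundary orientation. After reversing all the pieces in $B_1$ if necessary, the orientations of the strings match at the four points of $L'\cap F$. The orientation that a piece induces on an arc of $S^\tau\cap F$ is determined by those of the strings at its ends, so the pieces are compatibly oriented along both arcs. The converse follows by symmetry.
\end{proof}

The surface $\Sigma(\mathbf n)$ meets $\partial B$ in two arcs and one circle, so Proposition \ref{P:upper} shows that a single circle is enough to spoil this conclusion.

\section{Main Results}\label{S:main}

We first record what mutation preserves.

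\begin{theorem}\label{T:inv}
If $L$ and $L'$ are mutant links, then the same pairs $(\chi,l)$ are realized by their spanning surfaces. In particular, mutant knots have the same value of $\beta$.
\end{theorem}

\begin{proof}
It is enough to consider one mutation. Let $S$ span $L$. By Propositions \ref{P:trim}, \ref{P:split} and \ref{P:transfer}, some $S'$ spanning $L'$ has $l(S')=l(S)$ and $\chi(S')=\chi(S)+2k$ with $k\geq0$. Add $k$ handles to $S'$. The other inclusion follows by symmetry.
\end{proof}

Two lemmas remain. The first disposes of the smallest case, and the second forces minimal surfaces for $K(\mathbf n)$ away from the crossing circles.

\begin{lemma}\label{L:two}
If $\beta(K)=2$, then every mutant of $K$ has the same crosscap number as $K$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:inv}, Proposition \ref{P:beta} and symmetry, it suffices to show that if $K$ has a minimal nonorientable surface, then so does the result $K'$ of one mutation along a sphere $F$. Trimming a minimal surface does not change its homeomorphism type. So if $F$ is compressible, Proposition \ref{P:split} applies.

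Otherwise, choose a minimal nonorientable $S$ for which $S\cap F$ has as few circles as possible. Then $S$ is clean. The Euler characteristics of its pieces add up to $\chi(S)+2=1$, so some piece $\Delta$, say in $B_1$, is a disk. Its boundary is not one of the circles. Nor does it consist of one string and one arc, for then the frontier of a neighborhood of $\Delta$ would compress $F$. So $\partial\Delta$ consists of both strings in $B_1$ and both arcs. There is no disk piece in $B_2$, since its union with $\Delta$ would be all of $S$ and would have $\chi=0$. Hence every piece other than $\Delta$ has $\chi=0$.

Suppose that $S\cap F$ contains circles. The pieces in $B_1$ other than $\Delta$ are bounded only by circles. None is a M\"obius band, which would combine with a disk in $F$ to give a projective plane in $S^3$. So they are annuli. Each of them separates $B_1$, so the circles lying between its two boundary curves are paired with one another. Consequently some annulus piece $E$ joins two adjacent circles. Let $E'\subset F$ be the annulus between them.

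The closed surface $E\cup E'$ lies in $S^3$, so it is a torus. Replacing $E$ by $E'$ therefore gives a spanning surface homeomorphic to $S$. Pushing $E'$ into $B_2$ removes two circles, contrary to our choice. So there are no circles, and Proposition \ref{P:nocircle} gives a minimal nonorientable surface for $K'$.
\end{proof}

For the second lemma we use combinatorial area, as developed in \cite{La} and \cite[Section 2]{FG}. By \cite{EP} and Proposition \ref{P:hyp}, $X$ is a union of finitely many truncated convex ideal polyhedra. The truncation faces tile $\partial X$, and the \textbf{length} of a curve on $\partial X$ is the number of arcs in which it meets the tiles. We need three facts.

\medskip

(a) An incompressible, boundary-incompressible surface in $X$ with no sphere or disk components can be isotoped to meet the polyhedra in normal disks. There are finitely many types of normal disk.

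(b) Each normal disk has a nonnegative combinatorial area, which depends only on its type. The area is zero only for vertex links, which miss $\partial X$, and for boundary bigons, which cut off a single edge of the ideal polyhedron.

(c) The areas of the disks in a normal surface add up to $-2\pi$ times its Euler characteristic.

\medskip

The isotopies in (a) use only embedded compressing and boundary-compressing disks, and (c) is a count of cells. Neither requires the surface to be orientable.

\begin{lemma}\label{L:twist}
There is a number $N=N(g)$ with the following property. If $|n_i|\geq N$ for all $i$, then $K(\mathbf n)$ is hyperbolic, and every minimal spanning surface for it can be isotoped off the crossing circles.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{P:hyp} and Thurston's hyperbolic Dehn surgery theorem \cite{Th}. Let $Y$ be the exterior of $K(\mathbf n)$, let $C=\bigcup C_i$, and view a minimal surface $S$ as properly embedded in $Y$. It is incompressible, but may be boundary-compressible.

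A boundary-compressing disk meets $\partial Y$ in an arc. If both ends of this arc were on the same side of $\partial S$, we would obtain a compressing disk. So the arc joins opposite sides, and boundary compression yields a connected incompressible surface with a single essential boundary curve. Repeating, we reach a surface $S^*$ that is also boundary-incompressible, and $\chi(S^*)\geq\chi(S)\geq1-2g$ by Proposition \ref{P:upper}. Up to isotopy, $S$ is recovered from $S^*$ by attaching bands in an arbitrarily thin collar of $\partial Y$. So it suffices to isotope $S^*$ off $C$.

Isotope $S^*$ to minimize $p=|S^*\cap C|$, and suppose that $p>0$. Each $C_i$ has linking number zero with $K(\mathbf n)$, and $S^*$ is homologous to $S$ modulo two. Hence $S^*$ meets each $C_i$ an even number of times. Put $S^\circ=S^*\cap X$.

We claim that $S^\circ$ is incompressible and boundary-incompressible in $X$. The boundary of a compressing disk would bound a disk in $S^*$ that meets $C$. Since $Y$ is irreducible, an isotopy would exchange the two disks and lower $p$. The same argument excludes a boundary-compressing disk at $\partial Y$, since $\partial Y$ is incompressible. Finally, consider a boundary-compressing disk at $C_i$. Its arc on $\partial N(C_i)$ cannot return to the side of the curve from which it starts, since $S^\circ$ is incompressible. As there is an even number of curves on this torus, the arc joins two different ones. The disk then guides an isotopy that lowers $p$ by two. This proves the claim.

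Put $S^\circ$ in normal form. Consecutive arcs of $\partial S^\circ$ that belong to boundary bigons turn around a single vertex of the tiling. No curve of $\partial S^\circ$ is trivial, so such a run of arcs is shorter than the largest valence in the tiling. Thus a definite proportion of the arcs of $\partial S^\circ$ belong to disks of positive area. By (a), (b) and (c), there is a constant $\kappa$, depending only on the polyhedra, such that
$$\operatorname{length}(\partial S^\circ)\leq-\kappa\,\chi(S^\circ)=\kappa\,(p-\chi(S^*))\leq\kappa\,(p+2g)\leq\kappa\,(g+1)\,p.$$
The last step uses $p\geq2$.

On the other hand, $\partial S^\circ$ includes $p$ curves with the filling slopes $1/n_i$. Only finitely many slopes on $\partial X$ have a representative of length at most $\kappa(g+1)$. When $N$ is large the filling slopes are not among them, which contradicts the inequality. So $p=0$.
\end{proof}

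We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $m<n$ be integers. There are mutant knots with crosscap numbers $m$ and $n$ if and only if $m=2g$ and $n=2g+1$ for some $g\geq2$. For each such $g$ there are infinitely many pairs in which both knots are hyperbolic.
\end{theorem}

\begin{proof}
Suppose that $K$ and $K'$ are mutants with $c(K)=n$ and $c(K')=m$. By Theorem \ref{T:inv} they have the same value of $\beta$. By Proposition \ref{P:beta}, $m=\beta$, $n=\beta+1$ and $\beta=2g$, where $g=g(K)$. If $g=0$, both knots bound disks and are trivial. The case $g=1$ is excluded by Lemma \ref{L:two}. Hence $g\geq2$.

Conversely, let $g\geq2$, and choose $\mathbf n$ as in Lemma \ref{L:twist}. By Proposition \ref{P:upper}, a minimal surface $S$ for $K(\mathbf n)$ has $b(S)\leq2g$. We may isotope $S$ off the crossing circles, and then Proposition \ref{P:cut} shows that $b(S)=2g$ and that $S$ is orientable. By Proposition \ref{P:beta},
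$$c(K(\mathbf n))=2g+1.$$
Theorem \ref{T:inv} gives $\beta(K'(\mathbf n))=2g$, and Proposition \ref{P:upper} supplies a nonorientable surface attaining this value. So
$$c(K'(\mathbf n))=2g.$$
The knot $K(\mathbf n)$ is hyperbolic, and a mutant of a hyperbolic knot is hyperbolic \cite{R}. By Proposition \ref{P:hyp}, these knots have infinitely many different determinants.
\end{proof}

\section{Implications}\label{S:imp}

We first describe how far the classifications of nonorientable surfaces for two mutants can differ.

\begin{cor}
Let $K$ and $K'$ be mutant knots, and let $b_0$ be the least first Betti number of a spanning surface for $K$ with slope zero. The pairs $(b,l)$ realized by nonorientable spanning surfaces are the same for $K$ and $K'$, except possibly for $(b_0,0)$. This exception occurs.
\end{cor}

\begin{proof}
By Theorem \ref{T:inv}, a pair $(b,l)$ realized for one knot is realized for the other, and $b_0$ is the same for both. A surface with $l\neq0$ is nonorientable. For a knot, the Gordon--Litherland signature formula \cite{GL} gives $b\equiv l/2\pmod2$. So if $l=0$ and $b>b_0$, we can realize $(b,0)$ by adding pairs of opposite crosscaps to a surface realizing $(b_0,0)$. For the knots in the proof of Theorem \ref{main}, $b_0=2g$, and the surface $\Sigma'$ has slope zero by Proposition \ref{P:transfer}. So only $K'(\mathbf n)$ has a nonorientable surface realizing $(b_0,0)$.
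\end{proof}

\begin{cor}
The crosscap number of a hyperbolic knot is not determined by its double branched cover, signature, volume and colored Jones polynomials, even taken together.
\end{cor}

\begin{proof}
These are all mutation invariants. For the volume see \cite{R}, and for the colored Jones polynomials see \cite{MoT}.
\end{proof}

Genus itself can change under mutation, but the crosscap number limits how.

\begin{cor}
If $c(K)\geq2g(K)$, then no mutant of $K$ has smaller genus than $K$. If $K'$ is a mutant of $K$ with $g(K')>g(K)$, then $c(K')\leq2g(K)$.
\end{cor}

\begin{proof}
In the first case every mutant $K'$ satisfies $2g(K')\geq\beta(K')=\beta(K)=2g(K)$. In the second, Theorem \ref{T:inv} gives a surface spanning $K'$ with $b=2g(K)$, and it cannot be orientable.
\end{proof}

Since mutants share a double branched cover, one might expect the cover to account for Theorem \ref{T:inv}. It does not.

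\medskip

{\bf Example.} For $k\geq1$, the Brieskorn sphere with multiplicities $2$, $3$ and $6k+1$ is the double branched cover of the torus knot $T(3,6k+1)$. It is also the double branched cover of the Montesinos knot with tangles $\frac12$, $-\frac13$ and $-\frac{k}{6k+1}$. Teragaito's formula \cite{T} gives $c(T(3,6k+1))=k+1$. Since $\frac{k}{6k+1}=1/(6+\frac1k)$, the Montesinos knot bounds a surface obtained by plumbing one band onto a three-band pretzel surface. This surface has $b=3$, so that knot has crosscap number at most three. Thus knots with the same double branched cover can have crosscap numbers arbitrarily far apart.

\end{document}
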